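\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{framed}
\definecolor{shadecolor}{gray}{0.93}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rhoPMMS}{\rho^{\star}_{\mathrm{PMMS}}}

\title{Breaking the $4/3$ Barrier for PMMS Allocations of Additive Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well pairwise maximin share (PMMS) fairness can be approximated for indivisible chores with additive costs. Bei, Lin, Liu, Luan, and Tao showed that the best factor that can always be guaranteed lies between $1.102065$ and $4/3$. We prove that $4/3$ is not optimal: every instance, with any number of agents and chores, admits a $1.333$-PMMS allocation. The proof extends Mahara's price-EF1 theorem to general measures of bundle size, and uses a parity argument by which an agent can become satisfied through taking on an additional chore. The numerical gain is small, and the optimal factor remains open.
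\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible chores must be divided among $n$ agents who disagree about how burdensome each chore is. We assume additive costs, so the cost of a bundle is the sum of the costs of its chores. Some envy is unavoidable even with one chore and two agents, and one therefore looks for weaker guarantees that can always be met.

The \emph{pairwise maximin share} (PMMS) of Caragiannis et al.~\cite{CKMPSW} is based on cut-and-choose. An agent pools her bundle with that of another agent, cuts the pool into two parts as evenly as she can, and takes the costlier part as her benchmark. An allocation is $\rho$-PMMS if no agent's cost exceeds $\rho$ times any of her benchmarks. For chores, exact PMMS implies envy-freeness up to any item (EFX)~\cite{SCD}, and EFX allocations can fail to exist~\cite{HT}. Some approximation is thus necessary.

Bei, Lin, Liu, Luan, and Tao~\cite{BLLLT} gave an instance that requires the factor $1.102065$, and proved that $4/3$ always suffices. Their allocation has the property that each agent either holds a single chore or considers her bundle at most twice as costly as any other. The constant $2$ in this property cannot be lowered, as three unit chores and two agents show. It is also the best factor known for EFX~\cite{GM}. This makes $4/3$ a natural candidate for the optimal PMMS factor.

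\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question. }
\textit{Is there a constant $\rho<4/3$ such that all instances with additive chores have a $\rho$-PMMS allocation?}
\end{shaded}\end{minipage}\end{center}

\subsection{Our Results}

\paragraph{A Guarantee below $4/3$.}
The answer is yes.

\medskip\noindent
\textbf{Result 1 (Theorem~\ref{thm:main}).}
\textit{A $1.333$-PMMS allocation exists in every instance with nonnegative additive costs.}
\medskip

To our knowledge, this is the first guarantee below $4/3$ for general additive chores. The improvement is $1/3000$, independently of $n$ and $m$. It rules out $4/3$ as the optimal factor, but it leaves most of the gap to the lower bound open.

\paragraph{A More Flexible Starting Allocation.}
The proof in~\cite{BLLLT} starts from an allocation that is price envy-free up to one chore (pEF1). We need to require different prices from bundles of different shapes, and we prove the following for this purpose.

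\medskip\noindent
\textbf{Result 2 (Theorem~\ref{thm:market}).}
\textit{Price-supported pEF1 allocations still exist when the total price of a bundle is replaced by any continuous, homogeneous and monotone measure that vanishes only on the empty bundle.}

\subsection{Related Work}

\paragraph{PMMS for Chores and Goods.}
Sun, Chen, and Doan~\cite{SCD} related PMMS for chores to other fairness notions and observed that every allocation is $2$-PMMS. The bounds of~\cite{BLLLT} are the best previous ones that we know of. For additive goods, exact PMMS can also fail~\cite{Aziz,Golz,BLLLT}. There, the optimal factor lies between $(\sqrt{17}-1)/4$, due to Kurokawa~\cite{Kurokawa}, and $(\sqrt{79}-5)/4$, due to Feldman and Nissan~\cite{FN}.

\paragraph{Prices and Chore Swaps.}
The pEF1 condition comes from Barman, Krishnamurthy, and Vaish~\cite{BKV}. Mahara~\cite{Mahara} proved that price-supported pEF1 allocations of chores exist, by applying the KKM lemma to agent weights and then moving chores along a forest. Igarashi and Meunier~\cite{IM} had used the KKM lemma on weights earlier. Our proof of Theorem~\ref{thm:market} follows Mahara's plan. Garg, Murhekar, and Qin~\cite{GMQ} combined prices with chore swaps to obtain $4$-EFX, and Garg and Murhekar~\cite{GM} improved this to $2$-EFX. A factor of $3+\varepsilon$ is achievable in polynomial time~\cite{Murhekar,QFLLC}. Phase~2 of our algorithm is the ordered picking and swapping of~\cite{GM}, in the form used for PMMS in~\cite{BLLLT}, with a different threshold. Phase~1 and the parity argument behind it are new.

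\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ be the agents and $M$ the set of $m$ chores. Agent $i$ has an additive cost function $c_i:2^M\to\mathbb{R}_{\ge0}$. An allocation $X=(X_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. For $S\subseteq M$, put
\[
\mu_i(S):=\min_{P\subseteq S}\max\{c_i(P),c_i(S\setminus P)\}.
\]
The allocation is \emph{$\rho$-PMMS} if $c_i(X_i)\le\rho\,\mu_i(X_i\cup X_j)$ whenever $i\ne j$. We write $\rhoPMMS$ for the least $\rho$ such that every instance has a $\rho$-PMMS allocation. Multiplying an agent's costs by a positive number does not affect these notions.

\paragraph{Prices.}
For a positive vector $p=(p_g)_{g\in M}$, let $p(S):=\sum_{g\in S}p_g$. Let $\hat p(S)$ be the price of $S$ without its highest-priced chore, with $\hat p(\emptyset):=0$. We say that $p$ \emph{supports} an allocation $Y$ if $p_g\le c_i(g)$ for all $i$ and $g$, with equality when $g\in Y_i$.

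\paragraph{Non-degeneracy.}
Following~\cite{Mahara}, an instance with positive costs is \emph{non-degenerate} if
$\prod_{t=1}^k c_{i_t}(g_t)\ne\prod_{t=1}^k c_{i_{t+1}}(g_t)$
for all $k\ge2$, distinct agents $i_1,\ldots,i_k$ and distinct chores $g_1,\ldots,g_k$, where $i_{k+1}=i_1$.

\section{Existence of $1.333$-PMMS Allocations for Chores}

\begin{theorem}\label{thm:main}
Every instance with nonnegative additive costs has a $1.333$-PMMS allocation. That is,
\[
\rhoPMMS\le\frac43-\frac1{3000}.
\]
\end{theorem}

We first treat positive, non-degenerate instances with $m\ge n\ge2$. Section~\ref{sec:general} removes these assumptions. Throughout, we fix
\[
\rho=1.333,\quad r=1.9985,\quad \sigma=0.499,\quad
\ell=1.0095,\quad L=1.015,\quad H=1.017,\quad U=1.019.
\]
These numbers satisfy
\begin{equation}\label{eq:const}
\begin{gathered}
\frac{2r}{r+1}\le\rho,\qquad \frac{\rho\sigma}{\rho-1}\le r,\qquad 2.559<1.92\rho,\\
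L\le(r-1)H,\qquad H<(r-1)U,\qquad 1+H\le r\ell,\qquad \ell+H\le \frac{r^2L}{2}.
\end{gathered}
\end{equation}

\subsection{Proof Approach and Basic Observations}

\paragraph{Where $4/3$ comes from.}
Take two identical agents and four chores of costs $1,\frac12,\frac12,1$. Give the first three chores to one agent and the last to the other. With prices equal to costs, this allocation is pEF1 and has the factor-$2$ property of~\cite{BLLLT}. The first agent has cost $2$ and benchmark $3/2$, so her ratio is exactly $4/3$. In general, the difficulty is an agent who holds a chore of price about $1$ on top of other chores of total price about $1$, and who sees another bundle at cost about $1$.

\paragraph{High-level idea.}
Such an agent tries to hand her large chore to the owner of the cheap bundle, and to take most of that bundle in return. If the owner can keep a part of price somewhat below $1/2$, she is satisfied no matter what the large chore costs her. This move is impossible for two shapes of cheap bundle: essentially one chore, or essentially two chores of price about $1/2$. We choose the starting allocation so that bundles of these shapes have slightly higher prices, which mostly disposes of the first shape.

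For the second shape, the owner may keep one half. This fails only if the large chore costs her about $3/2$, since $\{\frac32,\frac12\}$ has ratio $4/3$ against $\{\frac12,\frac12\}$. In that case she keeps \emph{both} halves. The bundle $\{\frac32,\frac12,\frac12\}$ has ratio only $5/4$ against $\{\frac12,\frac12\}$, because seven half-units cannot be divided evenly. The donor then gets nothing in return, and her remaining bundle may look too cheap to other overloaded agents. We prevent a chain reaction by resolving such conflicts in advance, again by parity.

For disjoint sets $A$ and $B$, say that $A$ is \emph{fair against $B$} for agent $i$ if $c_i(A)\le\rho\,\mu_i(A\cup B)$.

\begin{lemma}[Basic bounds]\label{lem:basic}
Each of the following implies that $A$ is fair against $B$ for agent $i$.
\begin{enumerate}[label=(\alph*),nosep]
\item $c_i(A)\le r\,c_i(B)$.
\item $A=\{g\}\cup T$ with $c_i(T)\le(\rho-1)c_i(g)$. In particular, this covers singletons.
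\item $A=\{g\}\cup T$ with $c_i(T)\le\sigma\,c_i(B)$.
\item $c_i(A)\le2.559$, and $A\cup B$ contains three chores that each cost $i$ at least $0.96$.
\item $A$ is fair for $i$ against some subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_i(A\cup B)$. In (a), $\mu\ge\frac12(c_i(A)+c_i(B))\ge\frac{r+1}{2r}c_i(A)\ge c_i(A)/\rho$. In (b), $\mu\ge c_i(g)\ge c_i(A)/\rho$. In (c), either (b) applies, or $c_i(A)<\frac{\rho}{\rho-1}c_i(T)\le r\,c_i(B)$ and (a) applies. In (d), two of the three chores lie in the same part of any bipartition, so $\mu\ge1.92$. Part (e) holds because $\mu_i$ is monotone under inclusion.
\end{proof}

Call a set $A$ \emph{odd} for agent $i$ if $c_i(A)\le2.559$ and some chores of $A$ can be given positive integer weights with sum $5$, so that a chore of weight $w$ costs $i$ at least $0.48w$. The other chores have weight zero.

\begin{lemma}[Parity]\label{lem:parity}
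Suppose that $A$ is odd for $i$ and is not fair against $B$. Then there are a partition $(B_1,B_2)$ of $B$ and a set $A_2\subseteq A$ of weight $2$ such that
\[
c_i(B_1)<0.48\qquad\text{and}\qquad c_i(B_2)<1.92-c_i(A_2)\le0.96.
\]
\end{lemma}

\begin{proof}
There is a partition $(P_1,P_2)$ of $A\cup B$ in which both parts cost less than $c_i(A)/\rho<1.92$. Neither part has weight $4$ or more, so we may assume that $P_1$ has weight $3$ and $P_2$ has weight $2$. Take $B_1=B\cap P_1$, $B_2=B\cap P_2$ and $A_2=A\cap P_2$. The bounds follow from $c_i(A\cap P_1)\ge1.44$ and $c_i(A_2)\ge0.96$.
\end{proof}

\subsection{A Starting Allocation}

A \emph{bundle measure} is a nonnegative function $f(p,S)$ of a positive price vector $p$ and a set $S\subseteq M$ with four properties: it is continuous in $p$; it satisfies $f(tp,S)=tf(p,S)$ for $t>0$; it is nondecreasing in $S$; and it is zero exactly when $S=\emptyset$. We write $f(S)$ when $p$ is understood. The case $f(S)=p(S)$ of the next theorem is due to Mahara~\cite{Mahara}.

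\begin{theorem}\label{thm:market}
Let the instance be positive and non-degenerate with $m\ge n\ge2$, and let $f$ be a bundle measure. After each agent's costs are rescaled by a positive factor, there are an allocation $Y$, supporting prices $p$, and chores $h_i\in Y_i$ such that
\[
f(Y_i\setminus\{h_i\})\le1\le f(Y_i)\qquad\text{for all }i\in N.
\]
\end{theorem}

\begin{proof}
Let $\Delta=\{x\in\mathbb{R}^N_{\ge0}:\sum_ix_i=1\}$. For $x\in\Delta$, define positive prices
\[
p_g(x):=\Big(\max_{i\in N}\frac{x_i}{c_i(g)}\Big)^{-1},
\]
which are continuous in $x$. Call $(i,g)$ \emph{tight} if $x_ip_g(x)=c_i(g)$. Call an allocation tight if each chore is tight for its owner. Such allocations exist for every $x$.

Let $C_i$ be the set of $x\in\Delta$ for which some tight allocation $Z$ satisfies $f(p(x),Z_i)\le f(p(x),Z_j)$ for all $j$. These sets cover $\Delta$. Each is closed, being a finite union over $Z$ of closed sets. If $x_i=0$, then no chore is tight for $i$, and hence $x\in C_i$.

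We claim that the sets $C_i$ have a common point. Otherwise,
\[
\varphi(x)_{i+1}:=\frac{\operatorname{dist}(x,C_i)}{\sum_j\operatorname{dist}(x,C_j)}\qquad(\text{indices modulo }n)
\]
defines a continuous map from $\Delta$ to itself. By Brouwer's theorem it has a fixed point $x$. This point lies in some $C_i$, so $x_{i+1}=0$. Then $x\in C_{i+1}$, so $x_{i+2}=0$, and so on. All coordinates of $x$ vanish, which is impossible.

Fix $x\in\bigcap_iC_i$ and $p=p(x)$. Let $\tau$ be the maximum of $\min_jf(Z_j)$ over tight allocations $Z$. Let $P_i$ be the set of chores that are tight for agent $i$ only. Every tight allocation gives $P_i$ to $i$, so $x\in C_i$ implies
\begin{equation}\label{eq:private}
f(P_i)\le\tau.
\end{equation}
The tight pairs form a forest on $N\cup M$, since a cycle would violate non-degeneracy. If $\tau=0$, then every $P_i$ is empty, so the forest has at least $2m\ge m+n$ edges. This is impossible. Hence $\tau>0$, and consequently $x_i>0$ for all $i$.

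Root each tree at an agent, and start from a tight allocation $Y$ with $f(Y_j)\ge\tau$ for all $j$. Process the agents in order of depth. As long as the current agent $i$ holds a chore $g\notin P_i$ that is her child and satisfies $f(Y_i\setminus\{g\})\ge\tau$, pass $g$ to one of its children. The allocation stays tight, every bundle keeps measure at least $\tau$, and the bundles of processed agents do not change again.

If $i$ ends with a child chore outside $P_i$, choose it as $h_i$. Then $f(Y_i\setminus\{h_i\})<\tau$ by the stopping rule. Otherwise, $Y_i$ consists of $P_i$ and possibly the parent of $i$. Choose $h_i$ to be the parent if she holds it, and any chore of $Y_i$ if not. Then $f(Y_i\setminus\{h_i\})\le\tau$ by \eqref{eq:private}. Finally, divide the prices by $\tau$ and each $c_i$ by $x_i\tau$.
\end{proof}

We apply Theorem~\ref{thm:market} to the bundle measure
\begin{equation}\label{eq:f}
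f(S):=\max\left\{\frac{p(S)}{H},\ \ \min\Big\{\frac{p(S)}{L},\frac{\hat p(S)}{0.04}\Big\},\ \ \max_{T\subseteq S}\min\Big\{p(S),\frac{p(T)}{0.04},\frac{p(S\setminus T)}{0.52}\Big\}\right\}.
\end{equation}
From now on, $c_i$ denotes the rescaled costs, $S_i:=Y_i\setminus\{h_i\}$, and $s_i:=p(S_i)$. We repeatedly use that $c_i(S)\ge p(S)$ for every set $S$, with equality if $S\subseteq Y_i$.

A chore is \emph{big} if its price is at least $0.96$, and \emph{high} if its price is at least $H$. A \emph{filler} is a set whose price lies in $[0.04,\sigma]$. A \emph{pair} is a set of price less than $U$ that contains two chores of price at least $0.48$, called its \emph{halves}. A pair may contain further cheap chores, but it contains no big chore.

\begin{lemma}[Shapes]\label{lem:shape}
The following hold for every agent $i$.
\begin{enumerate}[nosep]
\item We have $p(Y_i)\ge1$. If $p(Y_i)<U$, then at least one of the following holds:
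\begin{enumerate}[label=(\alph*),nosep]
\item $Y_i$ contains a filler;
\item $Y_i$ is a pair of price at least $L$ whose halves have price greater than $\sigma$;
\item $Y_i$ contains a big chore and has price at least $H$.
\end{enumerate}
\item We have $s_i\le H$. If $s_i>1$, then either $S_i$ contains a big chore, or $S_i$ is a pair and $s_i\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f(Y_i)\ge1$, we have $p(Y_i)\ge1$. Suppose that $p(Y_i)<U$ and that $Y_i$ contains no filler. The third term of \eqref{eq:f} is then less than $1$, as otherwise its set $T$ would satisfy $0.04\le p(T)<U-0.52=\sigma$. Thus one of the first two terms is at least $1$, and $p(Y_i)\ge L$.

The chores of $Y_i$ with price at most $\sigma$ have total price below $0.04$, since otherwise adding them one at a time would produce a filler. As $3\sigma>U$, one or two chores remain. If two remain, (b) holds. If one remains, then $\hat p(Y_i)<0.04$, so the first term is at least $1$ and (c) holds.

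(2) Since $f(S_i)\le1$, we have $s_i\le H$. Suppose that $s_i>1$ and that $S_i$ has no big chore. Then $\hat p(S_i)>0.04$, so the second term gives $s_i\le L$. No subset of $S_i$ has price in $(0.04,0.48]$, since it would make the third term exceed $1$. As before, the chores of price at most $0.48$ therefore have total price at most $0.04$. Since $\hat p(S_i)>0.04$, at least two chores remain, and $S_i$ is a pair.
\end{proof}

Accordingly, agent $i$ is \emph{plain} if $s_i\le1$. If $s_i>1$, she is \emph{doubled} when $S_i$ contains a big chore, and \emph{paired} when $S_i$ is a pair.

\subsection{The Allocation Algorithm}

We start from $X=Y$. Call agent $i$ \emph{high} if $h_i$ is high, and \emph{low} otherwise. Each agent has one of three statuses. Initially, a low agent with $p(Y_i)\le r$ is \emph{settled}, a high agent with $s_i\le r-1$ is \emph{waiting}, and all other agents are \emph{active}. The bundle of an initially settled agent is \emph{intact} until the algorithm first changes it.

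An agent will hold $Y_i$ for as long as she is active, and no agent ever becomes active. Since $r-H>0.98$, every active agent satisfies
\begin{equation}\label{eq:active}
s_i>0.98\qquad\text{and}\qquad p_{h_i}>0.98.
\end{equation}
An active agent $k$ is \emph{eligible} if she is paired and $s_k\ge\ell$. The \emph{threshold} of an active agent $i$ is
\[
d_i:=\begin{cases}p(Y_i)/r&\text{if $i$ is low},\\ s_i/(r-1)&\text{if $i$ is high}.\end{cases}
\]
She \emph{objects} to a set $B$ if $c_i(B)<d_i$, except that a doubled agent never objects to a set that contains a big chore.

\paragraph{Phase 1: Remove all objections.}
We run three steps in order, each until it no longer applies. Unspecified choices are arbitrary.

\medskip\noindent\emph{Step 1 (split a bundle).}
Find an active agent $i$ and an intact bundle $Y_j$ with a filler $T\subseteq Y_j$ such that $s_i+c_i(Y_j\setminus T)\le r$. Set
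\[
X_i\gets S_i\cup(Y_j\setminus T),\qquad X_j\gets T\cup\{h_i\}.
\]
Agent $i$ becomes settled.

\medskip\noindent\emph{Step 2 (match active agents).}
Find a low active agent $i$ and an eligible agent $k\ne i$ with $c_i(S_k)<d_i$. Move from $k$ to $i$ the half of $S_k$ that costs $i$ less. Agent $i$ becomes settled. Agent $k$ becomes settled if she is low, and waiting if she is high.

\medskip\noindent\emph{Step 3 (offer a chore to the owner of a pair).}
A bundle of the current allocation is \emph{available} if it is intact and has shape (b) of Lemma~\ref{lem:shape}, or if it is a released pair as defined below. Find an active agent $i$ who objects to an available bundle $Q$. Let $j$ be its owner, and let $y$ be a half of $Q$ with the lower price.

If $i$ is high, set $X_i\gets S_i\cup(Q\setminus\{y\})$ and $X_j\gets\{h_i,y\}$. Agent $i$ becomes settled and $j$ becomes waiting.

If $i$ is low, we will see that she is not plain. Choose a \emph{donor} $k$ and a big chore $g\in Y_k$ as follows.
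\begin{enumerate}[label=(\roman*),nosep]
\item If $i$ is paired, take $k=i$ and $g=h_i$.
\item If $i$ is doubled and some agent is eligible, let $k$ be such an agent and take $g=h_k$.
\item If $i$ is doubled and no agent is eligible, take $k=i$, and let $g$ be the lower-priced of $h_i$ and the big chore of $S_i$.
\end{enumerate}
Remove $g$ from $X_k$ and make $k$ settled. Then there are two cases.
\begin{itemize}[nosep]
\item If $c_j(g)\notin(1.44,1.54)$, set $X_j\gets\{g,y\}$, add $Q\setminus\{y\}$ to $X_i$, and make $i$ settled.
\item If $c_j(g)\in(1.44,1.54)$, set $X_j\gets Q\cup\{g\}$. We will see that this bundle is odd for $j$. If it is not fair for $j$ against some other intact bundle $Y_{j'}$, take the partition $(B_1,B_2)$ of $Y_{j'}$ from Lemma~\ref{lem:parity}, and set instead $X_j\gets Q\cup B_2$ and $X_{j'}\gets B_1\cup\{g\}$.
\end{itemize}
If the donor is left with exactly $Y_k\setminus\{g\}$, we call this bundle a \emph{released pair} in cases (i) and (ii), and a \emph{light bundle} in case (iii).

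\medskip
Every operation reduces the number of active agents, so Phase~1 terminates.

\paragraph{Phase 2: Reassign the high chores.}
This phase follows~\cite{GM,BLLLT}. Let $W$ consist of the waiting agents and the high agents who are still active, and relabel them as $1,\ldots,q$. Each $i\in W$ holds one of the high chores $h_k$ together with a set $T_i\subseteq Y_i$. Put $t_i:=c_i(T_i)$.

Collect these $q$ high chores. In the order $1,\ldots,q$, each agent $i$ picks a remaining one of least cost to her. Call it $g_i$, put $a_i:=c_i(g_i)$, and set $X_i\gets T_i\cup\{g_i\}$.

The agents of $W$ then take turns in the same order. At her turn, agent $i$ finds a bundle $B=X_j$, with $j\ne i$, of least cost to her. If
\begin{equation}\label{eq:swap}
t_i\le(r-1)a_i\qquad\text{and}\qquad t_i+a_i>r\,c_i(B),
\end{equation}
we set $X_i\gets T_i\cup B$ and $X_j\gets\{g_i\}$, and call $j$ the \emph{partner} in this exchange. After the last turn, we return $X$.

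\subsection{Correctness of the Algorithm}

\begin{lemma}[Thresholds]\label{lem:threshold}
Every active agent has $d_i<U$. If she is not doubled, then $d_i\le(s_i+H)/r\le H$. If she is plain, then $d_i\le\ell$. In particular, no active agent objects to a set of price at least $U$, or to a set of price at least $H$ that contains a big chore.
\end{lemma}

\begin{proof}
By \eqref{eq:const}, both $2H/r$ and $H/(r-1)$ are less than $U$. If $i$ is not doubled, then $s_i\le L\le(r-1)H$, which gives $s_i/(r-1)\le(s_i+H)/r\le H$. For a low agent, $d_i<(s_i+H)/r$ by definition. For a plain agent, we conclude with $(1+H)/r\le\ell$.
\end{proof}

Call a set \emph{solid} if it contains a big chore, or contains two chores of price at least $0.48$, or has price at least $1.44$. Call it \emph{full} if it is solid and has price at least $U$.

An agent $i$ is \emph{safe} if $X_i$ is fair for her against every set $B\subseteq M\setminus X_i$ with $p(B)\ge1$ that is solid or is an intact bundle. No bundle ever becomes intact, so a safe agent stays safe in Phase~1 while her own bundle is unchanged. By Lemma~\ref{lem:basic}, an agent is safe if her cost is at most $r$, or if she holds one chore plus a set of cost at most $\sigma$.

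\begin{lemma}[Odd bundles are safe]\label{lem:odd}
A set that is odd for an agent is fair for her against every solid set. Moreover, the following hold for every agent $i$ who is active at some time after Step~1.
\begin{enumerate}[nosep]
\item Every bundle that is intact at that time and contains a filler costs her at least $U$.
\item If she is given a bundle that is odd for her, she is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
If an odd set is not fair against $B$, then Lemma~\ref{lem:parity} partitions $B$ into sets with $p(B_1)<0.48$ and $p(B_2)<0.96$. Thus $p(B)<1.44$, and all chores of $B$ with price at least $0.48$ lie in $B_2$. Hence $B$ is not solid.

For (1), suppose that an intact bundle $Y_j$ contains a filler $T$ and that $c_i(Y_j)<U$. Then $s_i+c_i(Y_j\setminus T)<H+U-0.04<r$, so Step~1 would not have ended.

For (2), suppose that the odd bundle is not fair against an intact bundle $Y_j$, and take $(B_1,B_2)$ from Lemma~\ref{lem:parity}. Since $p(Y_j)\ge1$, we have $0.04<p(B_1)<0.48$, so $B_1$ is a filler. Also $s_i+c_i(B_2)<H+0.96<r$. Again Step~1 would not have ended.
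\end{proof}

\begin{lemma}[Phase 1 invariant]\label{lem:invariant}
Phase~1 is well defined, and after each of its operations $X$ is an allocation with the following properties.
\begin{enumerate}[nosep]
\item Every settled agent is safe. Every waiting agent $i$ holds one of the high chores $h_k$ together with a subset of $Y_i$ of price at most $r-1$.
\item Every bundle $X_i\ne Y_i$ is full, or is a released pair of price at least $\ell$, or is a light bundle. A light bundle contains a big chore and has price greater than $rL/2$.
\end{enumerate}
Consequently, every bundle has price at least $1$ and is solid or intact.
\end{lemma}

\begin{proof}
The two properties hold initially. They imply the last sentence, because an unchanged bundle that is not intact contains the big chore $h_i$. Every operation only redistributes chores. We check the agents whose bundles change.

\medskip\noindent\textbf{Step 1.}
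Agent $i$ has cost at most $r$, and agent $j$ holds one chore plus a set of cost $p(T)\le\sigma$. Both are safe. By \eqref{eq:active}, the new bundle of $i$ has price greater than $0.98+1-\sigma>1.44$. The new bundle of $j$ contains a big chore and has price greater than $1.02>U$. Both bundles are full.

\medskip\noindent\textbf{Step 2.}
Since $d_i>c_i(S_k)\ge\ell$, agent $i$ is not plain. Give weight $2$ to $h_i$ and weight $1$ to the half that she receives. Give weight $2$ to the big chore of $S_i$ if she is doubled, and weight $1$ to each half of $S_i$ if she is paired. The received half costs her less than $U/2$, so her total cost is less than $2H+U/2<2.559$. Her bundle is odd, and she is safe by Lemma~\ref{lem:odd}.

Agent $k$ keeps $h_k$ and a subset of $Y_k$ of price at most $L-0.48<r-1$. If she is low, her cost is less than $H+L-0.48<r$. Both new bundles have price greater than $0.98+0.48$, so they are full.

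\medskip\noindent\textbf{Step 3.}
Every available bundle is a pair contained in the original bundle of its owner. Since also $c_i(Q)<d_i<U$, we have
\[
c_j(y)=p_y<U/2,\qquad c_i(Q\setminus\{y\})<U-p_y,\qquad p(Q\setminus\{y\})\ge p_y\ge0.48.
\]
If $i$ is high, her new cost is less than $H+U-0.48<r$, and $j$ holds a high chore together with a chore of her own of price below $r-1$. Both bundles have price greater than $0.98+0.48$, as required.

Now let $i$ be low. Then $Q$ is not a released pair. Indeed, a released pair is the set $S_{k'}$ of an earlier donor $k'\ne i$, and $s_{k'}\ge\ell$ by the invariant. Thus $k'$ was eligible and $i$ was active when Step~2 ended, which gives $c_i(S_{k'})\ge d_i$. Hence $Q$ is intact, $p(Q)\ge L$, and its halves have price greater than $\sigma$. It follows that $d_i>L$, so $i$ is not plain, and that $p(Y_i)=rd_i>rL$.

Consider the donor's remainder $R:=Y_k\setminus\{g\}$. In case (i), $R=S_i$ is a pair of price greater than $rL-H\ge\ell$, by \eqref{eq:const}. In case (ii), $R=S_k$ is a pair of price at least $\ell$. In case (iii), $R$ contains a big chore whose price is at least $p_g$, so $p(R)\ge p(Y_i)/2>rL/2$. In all cases,
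\[
1\le p(R)=c_k(R)\le2H-0.96=1.074.
\]
The invariant therefore holds for the donor if she is left with $R$.

\smallskip\noindent\emph{Case 1: $c_j(g)\notin(1.44,1.54)$.}
The bundle $\{g,y\}$ has price at least $1.44$ and is full. If $c_j(g)\le1.44$, it costs $j$ less than $1.44+U/2<r$. If $c_j(g)\ge1.54$, then $c_j(y)<U/2<(\rho-1)c_j(g)$, and Lemma~\ref{lem:basic}(b) applies. Either way, $j$ is safe.

Agent $i$ receives a set that costs her less than $U-\sigma=0.52$, and her new bundle has price at least $1.48$, so it is full. If $k=i$, her cost is less than $1.074+0.52<r$. If $k\ne i$, she is doubled and her cost is less than $2H+0.52=2.554$. Her two big chores and the half that she receives, with weights $2,2,1$, then make her bundle odd. She is safe by Lemma~\ref{lem:odd}.

\smallskip\noindent\emph{Case 2: $c_j(g)\in(1.44,1.54)$.}
The bundle $Q\cup\{g\}$ is full and costs $j$ less than $U+1.54=2.559$. It is odd for her, with weight $3$ on $g$ and weight $1$ on each half. If it is fair against every other intact bundle, then $j$ is safe by the first statement of Lemma~\ref{lem:odd}.

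Otherwise, the algorithm splits an intact bundle $Y_{j'}$. The set $A_2$ of Lemma~\ref{lem:parity} must contain both halves of $Q$, so $c_j(B_2)<1.92-2\sigma=0.922$. Hence $Q\cup B_2$ costs $j$ less than $U+0.922<r$. Agent $j'$ holds one chore plus a set of cost $p(B_1)<0.48$. Both agents are safe. Since $p(Y_{j'})\ge1$, we have $p(B_2)>0.52$ and $p(B_1)>0.078$. Thus $p(Q\cup B_2)>1.44$, while $B_1\cup\{g\}$ contains a big chore and has price greater than $1.038>U$. Both bundles are full.
\end{proof}

\begin{lemma}[No objections]\label{lem:noobj}
When Phase~1 ends, no active agent objects to the bundle of another agent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:threshold}, there is no objection to a bundle of price at least $U$ or to a bundle that contains a high chore. This covers the full bundles and the bundles of all active or waiting agents. There is no objection to an available bundle, because Step~3 has ended. An intact bundle of price below $U$ that is not available has shape (a) or (c) of Lemma~\ref{lem:shape}. These two shapes are covered by Lemma~\ref{lem:odd}(1) and Lemma~\ref{lem:threshold}, respectively.

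It remains to consider a light bundle. It contains a big chore, so doubled agents do not object to it. No agent was eligible when it was created. Hence every other active agent $i$ who is not doubled has $s_i<\ell$. By Lemma~\ref{lem:threshold} and \eqref{eq:const}, her threshold is at most $(\ell+H)/r\le rL/2$, which is less than the price of the light bundle.
\end{proof}

Let $X^0$ be the allocation at the end of Phase~1. Below, statuses refer to that moment.

\begin{lemma}[Phase 2 invariant]\label{lem:phase2}
Each $i\in W$ holds $T_i\cup\{g_i\}$ when her turn begins, and an agent who is ever a partner ends with a singleton. If agent $v$ is never a partner, then the following hold.
\begin{enumerate}[nosep]
\item From the end of the picking onward, every bundle of another agent contains a high chore or a bundle $X^0_j$ with $j\ne v$.
\item If $v\in W$, then every final bundle of another agent contains a chore $g_k$ with $k>v$, or a bundle held by an agent other than $v$ just after the turn of $v$.
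\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an exchange occurs at turn $i$. By \eqref{eq:swap}, $c_i(B)<(t_i+a_i)/r\le a_i$. By induction on the turns, each $k\in W$ with $k>i$ still holds $g_k$, and $c_i(g_k)\ge a_i$ because $i$ picked before $k$. The partner is therefore not such an agent $k$. This proves the first claim. A partner receives a singleton and has no later turn, so her bundle can only be replaced by another singleton.

After the picking, the bundles of agents in $W$ contain high chores, and the other bundles are unchanged. An exchange at turn $k$ creates two bundles: the singleton $\{g_k\}$ and a superset of the partner's bundle. Since $v$ is never the partner, (1) and (2) follow by induction.
\end{proof}

\begin{proposition}\label{prop:generic}
The algorithm returns a $\rho$-PMMS allocation.
\end{proposition}

\begin{proof}
Fix an agent $v$. If she is ever a partner, she ends with a singleton and Lemma~\ref{lem:basic}(b) applies. Assume that she is never a partner.

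If $v$ is settled, she is safe and keeps $X_v^0$. By Lemma~\ref{lem:invariant}, this bundle is fair against every $X^0_j$ with $j\ne v$. It is also fair against any single high chore. Lemma~\ref{lem:phase2}(1) and Lemma~\ref{lem:basic}(e) finish this case.

Now suppose that $v$ is active or waiting. We extend the notion of objection to a waiting agent by setting $d_v:=t_v/(r-1)\le1$ and regarding her as not doubled. Thus $d_v=t_v/(r-1)$ for all $v\in W$. By Lemmas~\ref{lem:threshold}, \ref{lem:invariant} and~\ref{lem:noobj}, agent $v$ objects neither to a bundle $X_j^0$ with $j\ne v$ nor to a set containing a high chore. Enlarging a set never creates an objection. By Lemma~\ref{lem:phase2}(1), she does not object to another agent's bundle at any time after the picking.

Consequently, her final bundle is fair against all others if
\begin{equation}\label{eq:enough}
c_v(X_v)\le rd_v,\quad\text{and $X_v$ contains two big chores in case $v$ is doubled.}
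\end{equation}
Indeed, against a bundle of cost at least $d_v$ we apply Lemma~\ref{lem:basic}(a). Against a cheaper bundle, $v$ is doubled and that bundle contains a big chore, so Lemma~\ref{lem:basic}(d) applies because $rd_v<rU<2.559$.

\medskip\noindent\textbf{Case 1: $v\notin W$.}
Then $v$ is low and active, and she keeps $Y_v$. This bundle satisfies \eqref{eq:enough} by the definition of $d_v$ and by \eqref{eq:active}.

\medskip
In the remaining cases, $v\in W$ and $X_v=T_v\cup E$. Here $E=B$ if she makes an exchange at her turn, and $E=\{g_v\}$ otherwise. In both situations, she does not object to $E$.

\medskip\noindent\textbf{Case 2: $v\in W$ and $c_v(E)<d_v$.}
Then $v$ is doubled and $E$ contains a big chore, as does $T_v=S_v$. Moreover, $c_v(X_v)<t_v+d_v=rd_v$. Hence \eqref{eq:enough} holds.

\medskip\noindent\textbf{Case 3: $v\in W$ and $c_v(E)\ge d_v$.}
Then $c_v(X_v)\le r\,c_v(E)$. We claim that, just after her turn, every other bundle costs her at least $c_v(X_v)/r$, and that $a_v\ge c_v(X_v)/r$.

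If she makes an exchange, then $E$ was a cheapest bundle of another agent, and the new singleton costs her $a_v>c_v(E)$. The claim follows. If she makes no exchange, then $a_v=c_v(E)\ge d_v$, so the first condition in \eqref{eq:swap} holds. The second condition must therefore fail, which again gives the claim.

Since $c_v(g_k)\ge a_v$ for $k>v$, Lemma~\ref{lem:phase2}(2) shows that every final bundle of another agent costs her at least $c_v(X_v)/r$. We conclude by Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Extension to General Instances}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ there is nothing to prove. For $m<n$, give the chores to distinct agents. Assume now that $m\ge n\ge2$.

For a fixed allocation, the $\rho$-PMMS conditions are weak inequalities between continuous functions of the costs. There are finitely many allocations, so the cost matrices that admit a $\rho$-PMMS allocation form a closed subset of $\mathbb{R}_{\ge0}^{n\times m}$. By Theorem~\ref{thm:market}, Proposition~\ref{prop:generic} and invariance under rescaling, this subset contains every positive non-degenerate matrix. Such matrices are dense in $\mathbb{R}_{\ge0}^{n\times m}$, because they are obtained by removing the zero sets of finitely many nonzero polynomials. The subset is therefore all of $\mathbb{R}_{\ge0}^{n\times m}$.
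\end{proof}

\section{Conclusion and Open Problems}

We have shown that $4/3$ is not the optimal PMMS factor for additive chores. With the lower bound of~\cite{BLLLT}, the known range is now
\[
1.102065\le\rhoPMMS\le1.333.
\]
We have not determined the optimal factor, and we have not improved the lower bound.

Our constants were chosen to make the inequalities easy to check, but tuning them cannot close the gap. Suppose that the owner of $\{\frac12,\frac12\}$ receives a chore of cost $(1+\sqrt5)/2$ and compares herself with another bundle $\{\frac12,\frac12\}$. Whether she keeps one half or both, her ratio is $(3+\sqrt5)/4\approx1.309$. A guarantee below this value therefore needs an idea beyond Step~3. Finally, our starting allocation comes from a fixed-point theorem, and we do not know how to compute even a $4/3$-PMMS allocation in polynomial time.

\end{document}
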